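\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbf R}
\newcommand{\HH}{\mathbf H}
\newcommand{\bd}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\PSLC}{PSL_2(\mathbf C)}
\newcommand{\PSLR}{PSL_2(\mathbf R)}
\DeclareMathOperator{\inte}{int}

\title{Flexible Hyperbolic Complements of Cantor Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The complement of a Cantor set in $S^3$ is an open 3-manifold with one end for each point of the Cantor set. Its topology depends on the embedding. The complement of the standard Cantor set is simply connected and contains essential 2-spheres, while that of Antoine's necklace contains essential tori. Neither admits a complete hyperbolic metric. Souto and Stover \cite{SS} showed that if the circles in Antoine's construction are replaced by sufficiently knotted $\theta$-graphs, then the complement does admit such a metric.

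Recall that by the rigidity theorem of Mostow and Prasad a knot complement has at most one complete hyperbolic metric of finite volume. The usual examples in which uniqueness fails have an end of the form $F\times[0,\infty)$, where $F$ is a closed surface of genus at least two, and are deformed by varying the geometry of that end. A Cantor set complement has no isolated ends at all. Souto and Stover remark that their Cantor set can be chosen so that the metric is unique, and they pose the following question in \cite[Section 1]{SS}. \emph{Is there a Cantor set in $S^3$ whose complement admits non-isometric complete hyperbolic metrics?} Cremaschi and Vargas Pallete \cite{CV} later showed that a large class of hyperbolic 3-manifolds arise as geometric limits of Cantor set complements. In their theorem the Cantor set is allowed to change along with the metric.

This paper answers the question affirmatively. We construct a single Cantor set whose complement $M$ has $2^{\aleph_0}$ pairwise non-isometric complete hyperbolic metrics. They can be chosen with injectivity radius everywhere between two fixed positive constants (Theorem 5.1(b)). Each such metric is quasiconformally rigid by a theorem of Sullivan and McMullen, and so no two of them are even bi-Lipschitz equivalent. Nevertheless they move in an infinite dimensional continuous family (Theorem 5.1(c)). The same manifold $M$ also has metrics of a very different kind, in which a halfspace of $\HH^3$ is embedded. In fact the complement in $\HH^3$ of any infinite, locally finite family of disjoint halfspaces embeds in $M$ for a suitable metric (Theorem 5.1(a)). Thus the topology of a Cantor set complement does not even determine whether its Kleinian group has a domain of discontinuity.

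The flexibility comes from planes. Gluing non-compact 3-manifolds along boundary planes gives what Myers \cite{My2} calls a plane sum; it is the operation underlying the end sum of Gompf \cite{Go}. All gluing maps with the correct orientation give the same manifold. If the planes are totally geodesic, then each gluing has three real parameters which affect the geometry but not the topology. This is an instance of Klein combination. Our main task is therefore to find a suitable summand. It is the complement $W$ in $\R^2\times[0,\infty)$ of a locally finite union of Cantor sets, with a hyperbolic metric in which $\bd W$ is totally geodesic and the injectivity radius is controlled (Theorem 4.1). The hyperbolization theorem of \cite{SS} requires an exhaustion whose boundary components have bounded genus, and we do not apply it to $W$ itself. We apply it to a symmetric, self-similar Cantor set in the product of a surface and a circle and then pass to an infinite covering space.

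A variant of the construction has a group theoretic consequence. Finitely generated Kleinian groups are residually finite. Cremaschi and Souto \cite{CS} showed that there are infinite discrete groups of isometries of $\HH^3$ with no non-trivial finite quotients. We show that this can happen for a torsion free group, and indeed for the fundamental group of a Cantor set complement having $2^{\aleph_0}$ non-isometric complete hyperbolic metrics. This hyperbolic 3-manifold has no connected finite sheeted covering space other than itself (Theorem 6.3).

\section{Preliminaries}

In this section we fix our terminology and collect the results on excellent 3-manifolds and on Kleinian groups which will be used later.

All 3-manifolds are orientable, and all their submanifolds and subgraphs are tame. A \textbf{hyperbolic metric} is a complete Riemannian metric of curvature $-1$ for which the boundary, if any, is totally geodesic. Isometric embeddings are understood in the Riemannian sense. A loop is \textbf{essential} if it is not null-homotopic. The \textbf{injectivity radius} at a point is half the length of the shortest essential loop based there. A \textbf{halfspace} is a closed subset of $\HH^3$ bounded by a totally geodesic plane. We refer to \cite{Ka} for hyperbolic geometry. Recall that a torsion free discrete subgroup of $\PSLC$ which preserves a set of one or two points at infinity is abelian, and that a non-abelian torsion free discrete subgroup has trivial centralizer in $\PSLC$.

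Following \cite{My1} and \cite{SS}, we call a compact, connected 3-manifold \textbf{truly excellent} if its boundary is non-empty and consists of surfaces of genus at least two, it is irreducible and $\bd$-irreducible, and every properly embedded incompressible annulus or torus in it is $\bd$-parallel. By Thurston's hyperbolization theorem this is equivalent to having a hyperbolic metric with non-empty totally geodesic boundary, and also to having non-empty boundary and a hyperbolic double. The \textbf{exterior} of a graph is the closure of the complement of a regular neighborhood.

\begin{proposition}
Let $Q$ be a compact, connected 3-manifold, and let $T$ be a non-empty, properly embedded finite graph in $Q$. Suppose every boundary component of the exterior of $T$ has genus at least two. Then $T$ is homotopic rel $T\cap\bd Q$ to a properly embedded graph whose exterior is truly excellent.
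\end{proposition}

\begin{proof}
This is Theorem 1.1 of \cite{My1}, in the form stated in Section 4 of \cite{SS}.
\end{proof}

\begin{proposition}
Let $R$ be a compact, connected 3-manifold whose boundary is non-empty and consists of surfaces of genus at least two. Let $R'$ be obtained by splitting $R$ along a compact, properly embedded, 2-sided surface $S$. Suppose each component of $R'$ is truly excellent and each component of $S$ has negative Euler characteristic and has both its copies $\pi_1$-injective in $\bd R'$. Then $R$ is truly excellent.
\end{proposition}

\begin{proof}
See Lemma 2.1 of \cite{My1} or Lemma 2.1 of \cite{SS}.
\end{proof}

\begin{proposition}
Let the open 3-manifold $D$ be the union of compact, connected submanifolds $K_n$, $n\geq1$, with $K_n\subseteq\inte K_{n+1}$. Suppose $K_1$ and the components of each $K_{n+1}-\inte K_n$ are truly excellent and that every component of every $\bd K_n$ has genus two.
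\begin{enumerate}
\item The components of $\bigcup\bd K_n$ are $\pi_1$-injective in $D$, and no essential loop in one of them is freely homotopic in $D$ into another.
\item Suppose $\rho_n:\pi_1(K_n)\to\PSLC$ are discrete and faithful. After conjugating and passing to a subsequence, the $\rho_n$ converge on each element of $\pi_1(D)$ to a discrete, faithful representation $\rho$. It is the holonomy of a hyperbolic metric on $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
This is proved in Section 3 of \cite{SS}. Statement (1) is recorded after Proposition 3.1 there. The limit $\rho$ is obtained in the proof of their Lemma 3.2. The proof of their Lemma 3.3 deforms the homotopy equivalence $D\to\HH^3/\rho(\pi_1(D))$ to a homeomorphism.
\end{proof}

\begin{proposition}
Let $Y$ be truly excellent. There is a compact set of discrete, faithful representations $\pi_1(Y)\to\PSLC$ which contains a conjugate of every discrete, faithful representation.
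\end{proposition}

\begin{proof}
Fix $o\in\HH^3$ and a finite set of generators. By Thurston's compactness theorem \cite[Theorem 1.2]{Th} there is a constant $L$ such that every discrete, faithful representation has a conjugate in which the generators move $o$ by at most $L$. The discrete, faithful representations with this property form a bounded set, which is closed by \cite{Jo}.
\end{proof}

\begin{proposition}
Let $N$ and $N'$ be hyperbolic 3-manifolds without boundary. If the injectivity radius of $N$ is bounded above, then every bi-Lipschitz homeomorphism $N\to N'$ is homotopic to an isometry.
\end{proposition}

\begin{proof}
This is a case of Sullivan's rigidity theorem \cite{Su}. See Theorem 2.9 of \cite{Mc}.
\end{proof}

We shall also use the following standard consequence of the Margulis lemma.

\begin{lemma}
For each $L>0$ there is an $\varepsilon>0$ with the following property. If a point of a hyperbolic 3-manifold without boundary is the base point of two non-commuting loops of length at most $L$, then every essential loop based there has length at least $\varepsilon$.
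\end{lemma}

\begin{proof}
Let $z\in\HH^3$ be a lift of the point, and let $\alpha$ and $\beta$ be the covering translations given by the two loops. Suppose a covering translation $\delta\neq1$ moves $z$ by less than $\varepsilon$. Since the group of rotations about $z$ is compact, we can choose $\varepsilon$, depending only on $L$, so that some positive power $\delta^k$ moves every point of the $L$-ball about $z$ by less than the Margulis constant. Then $\delta^k$ commutes with $\alpha^{-1}\delta^k\alpha$, and so $\alpha$ preserves the set of fixed points of $\delta^k$ at infinity. So does $\beta$. Hence $\alpha$ and $\beta$ commute, a contradiction.
\end{proof}

\section{Excellent Patterns}

In this section we construct the pieces from which our Cantor sets are built. The arrangement of $\theta$-graphs is that of \cite[Section 4]{SS}. We place it on a cubical lattice so that a single arrangement can be repeated at every scale.

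Let $\Theta\subseteq\R^3$ be the union of the boundaries of the squares $[0,1]\times[0,1]\times\{0\}$ and $[1,2]\times[0,1]\times\{0\}$. For an integer $k\geq1$ let $H_k$ be the closed $1/(4k)$-neighborhood of $\Theta$ in the maximum norm, and put $H=H_1$. Each $H_k$ is a handlebody of genus two, and for $k\geq2$ the manifold $H-\inte H_k$ is a collar on $\bd H$.

A \textbf{pattern} is a family of $s\geq2$ PL embeddings $e_1,\ldots,e_s:H\to\inte H$ with disjoint images such that each $e_i$ is $\frac12$-Lipschitz in the Euclidean metric and
\[
X=H-\bigcup_{i=1}^s\inte e_i(H)
\]
is truly excellent. We call $X$ the \textbf{piece} of the pattern.

\begin{proposition}
Patterns exist.
\end{proposition}

\begin{proof}
Tile $\R^3$ by the cubes of side $1/k$ centered at the points of $\frac1k\mathbf Z^3$. The cubes which meet $H_k$ are those centered on $\Theta$. Each of them meets $H_k$ in a 3-ball, which we call a \textbf{block}. A block meets the boundary of its cube in two or three disjoint squares, which we call its \textbf{doors}. The doors are properly embedded disks in $H_k$ which split it into the blocks. After translation to the origin and magnification by $k$, each block becomes one of finitely many \textbf{models}. The list of models can be taken to be independent of $k$.

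Mark three disjoint disks in the interior of each door of each model, using translates of the same three disks for parallel doors. A \textbf{tripod system} in a model consists of disjoint, properly embedded cones on three points, one for each door, whose endpoints are the centers of the disks in that door. By Proposition 2.1 each model has a tripod system with truly excellent exterior. Fix one such system for each model, together with a regular neighborhood which meets the boundary of the model in the marked disks.

Copy these choices into the blocks of $H_k$. At each door the neighborhoods of two tripods fit together to form a handlebody of genus two. These handlebodies $N_1,\ldots,N_s$ are disjoint and lie in $\inte H_k$. The doors split $H_k-\bigcup\inte N_i$ along disks with three holes into the exteriors of the tripod systems. Consider one of these disks with holes in the boundary of one of these exteriors. Its three inner boundary curves are non-separating. Its outer boundary curve has genus at least two on each side, since every block has at least two doors. It is therefore $\pi_1$-injective. By Proposition 2.2 the manifold $H_k-\bigcup\inte N_i$ is truly excellent, and hence so is $H-\bigcup\inte N_i$.

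Up to translation and magnification by $k$, the handlebody $N_i$ is determined by the direction of its door and the models of the two adjacent blocks. There are thus only finitely many magnified handlebodies, independently of $k$. Fix a PL homeomorphism from $H$ to each of them, and let $\lambda$ be a common Lipschitz constant for these maps. Scaling down gives PL homeomorphisms $e_i:H\to N_i$ which are $\lambda/k$-Lipschitz. Now take $k\geq\max(2,2\lambda)$.
\end{proof}

\section{Hyperbolic Summands}

In this section we associate to each sequence of patterns a hyperbolic 3-manifold $W$ whose boundary is a plane. Denote the embeddings of the $n$-th pattern by $e^n_i$.

Let $\Sigma$ be a closed, orientable surface of genus two, and let $S^1=\R/2\mathbf Z$. Identify $\Sigma$ with $\Sigma\times\{0\}$ in $\Sigma\times S^1$. By Proposition 2.1 there is a null-homotopic $\theta$-graph in $\Sigma\times(0,1)$ whose exterior in $\Sigma\times[0,1]$ is truly excellent. Let $e_+$ be a PL homeomorphism from $H$ to its regular neighborhood, and let $e_-$ be $e_+$ followed by the reflection $(x,t)\mapsto(x,-t)$. An \textbf{address} of level $n\geq1$ is an embedding
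\[
E=e_\pm\circ e^1_{i_1}\circ\cdots\circ e^{n-1}_{i_{n-1}}:H\to\Sigma\times S^1 .
\]
Let $V_n$ be the union of the images of the addresses of level $n$. The diameters of the components of $V_n$ tend to zero, and each of them contains at least two components of $V_{n+1}$. Hence $\bigcap V_n$ is a Cantor set. Put
\[
K_n=(\Sigma\times S^1)-\inte V_n,\qquad D=\bigcup K_n .
\]

Let $p:\R^2\times\R\to\Sigma\times S^1$ be the universal covering, and define
\[
W=p^{-1}(D)\cap\bigl(\R^2\times[0,\infty)\bigr).
\]
Since $e_+$ and $e_-$ are null-homotopic, each component of $p^{-1}(V_1)$ projects homeomorphically to a component of $V_1$. Thus $W$ is the complement in $\R^2\times[0,\infty)$ of an infinite, locally finite union of disjoint Cantor sets, all of which miss $\bd W=\R^2\times\{0\}$.

\begin{theorem}
$W$ has a hyperbolic metric with the following properties.
\begin{enumerate}
\item $\bd W$ is isometric to $\HH^2$. For some $w>0$ its closed $w$-neighborhood is isometric to the closed $w$-neighborhood of the boundary in a halfspace.
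\item $\pi_1(W)$ is non-abelian.
\item If all the patterns are the same, then there are constants $0<\varepsilon<\ell$ such that every essential loop in $W$ has length at least $\varepsilon$ and every point of $W$ lies on an essential loop in $W$ of length at most $\ell$.
\end{enumerate}
\end{theorem}

We shall deduce this from two lemmas about $D$.

\begin{lemma}
$D$ has a hyperbolic metric in which $\Sigma$ is totally geodesic.
\end{lemma}

\begin{proof}
By Proposition 2.2 the manifold $K_n\cap(\Sigma\times[0,1])$ is truly excellent, and so it has a hyperbolic metric. Doubling along $\Sigma\times\{0,1\}$ gives a hyperbolic metric on $K_n$ in which $\Sigma$ is totally geodesic. In particular $K_1$ is truly excellent, and Proposition 2.3 applies to $D$. Let $\rho_n$ be the holonomy of this metric on $K_n$. We may assume that the $\rho_n$ converge to the holonomy $\rho$ of a hyperbolic metric on $D$.

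Let $G=\pi_1(\Sigma)$. The group $\rho_n(G)$ preserves a plane $\Pi_n$, and $\rho_n(\gamma)\Pi_n$ is disjoint from $\Pi_n$ for every $\gamma\in\pi_1(K_n)-G$. Choose two elements of $G$ whose images under $\rho$ are loxodromic and have no common fixed point. Their fixed points under $\rho_n$ lie on the circle at infinity of $\Pi_n$ and converge to four distinct points. Hence the $\Pi_n$ converge to a plane $\Pi$ which is preserved by $\rho(G)$. The surface $\Pi/\rho(G)$ has fundamental group $G$ and so is closed.

Let $\gamma\in\pi_1(D)-G$. The planes $\Pi$ and $\rho(\gamma)\Pi$ cannot cross, since they are limits of disjoint planes. Suppose they are equal. The stabilizer of $\Pi$ in $\rho(\pi_1(D))$ is discrete and contains the cocompact group $\rho(G)$, necessarily with finite index. So $G\cap\gamma G\gamma^{-1}$ has finite index in both $G$ and $\gamma G\gamma^{-1}$. The limit set of its image under $\rho_n$ is then the circle at infinity of both $\Pi_n$ and $\rho_n(\gamma)\Pi_n$, which is impossible. Thus $\Pi$ and $\rho(\gamma)\Pi$ are disjoint.

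It follows that $\Pi/\rho(G)$ is an embedded, totally geodesic surface in $D$. It is homotopic to $\Sigma$ by a homotopy lying in the interior of some $K_n$. By Corollary 5.5 of \cite{Wa} the two surfaces are ambient isotopic. Pulling back the metric by the isotopy completes the proof.
\end{proof}

The next lemma is proved by mapping a combinatorial model of $D$ onto $D$ with uniformly bounded simplices. Uniform models for gluings of finitely many types of pieces are studied in \cite{BMNS} when the gluing maps are sufficiently complicated. Here the gluing maps are prescribed, and we argue directly.

\begin{lemma}
Suppose all the patterns are the same, and give $D$ a hyperbolic metric. There is a constant $L$ such that every point of $D$ is the base point of two loops of length at most $L$ which do not commute in $\pi_1(D)$ and are null-homotopic in $\Sigma\times S^1$.
\end{lemma}

\begin{proof}
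Let $e_1,\ldots,e_s$ be the pattern and $X$ its piece. Then $D$ is the union of $K_1$ and the manifolds $E(X)$, where $E$ runs over all addresses. Put $Y=X\cup e_1(X)\cup\cdots\cup e_s(X)$. It is truly excellent by Proposition 2.2. By Proposition 2.3(1) each $E(X)$ and each $E(Y)$ is $\pi_1$-injective in $D$. Let $\mathcal R$ be the compact set of representations of $\pi_1(Y)$ given by Proposition 2.4.

Choose $x\in\inte X$ and paths $c_i$ in $Y$ from $x$ to $e_i(x)$. Choose non-commuting elements $\alpha,\beta\in\pi_1(X,x)$ such that $\alpha$ is freely homotopic into $\bd H$. Let $q:\HH^3\to D$ be the universal covering, and fix $o\in\HH^3$. In this proof ``bounded'' means bounded independently of the address.

\emph{Step 1}: Choice of base points.

A lift $\xi\in\HH^3$ of $E(x)$ determines a discrete, faithful representation $\rho_\xi$ of $\pi_1(Y,x)$ into the group of covering translations. For one lift $\xi$ of each $E(x)$ choose $g\in\PSLC$ with $g^{-1}\rho_\xi g\in\mathcal R$, and put $u(\xi)=g(o)$. Extend $u$ equivariantly to the other lifts. By the compactness of $\mathcal R$, for each fixed $\gamma\in\pi_1(Y,x)$
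\[
d\bigl(u(\xi),\rho_\xi(\gamma)u(\xi)\bigr)\ \text{ is bounded.}\tag{i}
\]

Now let $\xi'$ be the endpoint of the lift of $E(c_i)$ which starts at $\xi$. It is a lift of $Ee_i(x)$. We claim that
\[
d\bigl(u(\xi),u(\xi')\bigr)\ \text{ is bounded.}\tag{ii}
\]
The elements $\alpha_i=c_ie_i(\alpha)c_i^{-1}$ and $\beta_i=c_ie_i(\beta)c_i^{-1}$ of $\pi_1(Y,x)$ do not commute. We have $\rho_\xi(\alpha_i)=\rho_{\xi'}(\alpha)$ and $\rho_\xi(\beta_i)=\rho_{\xi'}(\beta)$. By (i), applied to the address $Ee_i$, these two isometries move $u(\xi')$ a bounded distance. Suppose (ii) fails. We can then find a sequence, with $i$ fixed, along which $g^{-1}\rho_\xi g$ converges in $\mathcal R$ and $g^{-1}u(\xi')$ converges to a point at infinity. In the limiting representation $\alpha_i$ and $\beta_i$ both fix this point. Since that representation is discrete and faithful they commute, a contradiction.

\emph{Step 2}: Construction of a map $f:D\to D$.

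Triangulate $\bd H$, carry this triangulation to the rest of $\bd X$ by the $e_i$ and to $\bd K_1$ by $e_\pm$, and extend over $X$ and $K_1$. The addresses then give a triangulation of $D$. Each vertex outside $\inte K_1$ has the form $E(v)$ for a unique address $E$ and a unique vertex $v$ of $X-\bigcup e_i(\bd H)$. For each such $v$ fix a path in $X$ from $v$ to $x$. Given a lift of $E(v)$, follow the lift of the image of this path to its endpoint $\xi$, and let $\tilde f$ send the lifted vertex to $u(\xi)$. Let $\tilde f$ fix the vertices lying over $\inte K_1$. Extend $\tilde f$ over each lifted simplex by using barycentric coordinates in the hyperboloid model, so that the simplex is sent to the convex hull of the images of its vertices. The resulting map $\tilde f:\HH^3\to\HH^3$ commutes with the covering translations and induces $f$.

The endpoints of a lifted edge of $E(X)$ are sent to points $u(\xi_1)$ and $u(\xi_2)$, where $\xi_1$ and $\xi_2$ are joined by a lift of $E(c)$. Here $c$ belongs to a fixed finite set of paths in $Y$ with endpoints in $\{x,e_1(x),\ldots,e_s(x)\}$. Each such path is homotopic to a loop at $x$, possibly preceded by some $c_i^{-1}$ and followed by some $c_j$. By (i) and (ii) the images of the edges have bounded length. Hence $f(E(X))$ lies within a bounded distance of the point $q(u(\xi))$, where $\xi$ is a lift of $E(x)$.

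By (i) it follows that every point of $f(E(X))$ is the base point of two loops of bounded length which are simultaneously conjugate to $E(\alpha)$ and $E(\beta)$. They do not commute. They are null-homotopic in $\Sigma\times S^1$ because $e_+$ and $e_-$ are. Since $f(K_1)$ is compact, the conclusion of the lemma holds at every point of $f(D)$. It remains to show that $f$ is onto.

\emph{Step 3}: $f$ is onto.

By Proposition 2.3(1) the loops $E(\alpha)$ for distinct addresses are not freely homotopic. Only finitely many free homotopy classes contain loops of bounded length meeting a given compact set. So only finitely many of the sets $f(E(X))$ meet a given compact set.

Let $z\in\inte K_m$. Choose $n>m$ so that $f(\bd K_n)$ misses $K_m$. Let $F$ be a component of $\bd K_n$, and let $\widetilde F$ be a component of $q^{-1}(F)$, with stabilizer $\pi_1(F)$. Let $U$ and $U'$ be the components of $q^{-1}(D-K_m)$ which contain $\widetilde F$ and $\tilde f(\widetilde F)$, respectively. Both are invariant under $\pi_1(F)$. If they were distinct, then $\pi_1(F)$ would fix two vertices, and hence an edge, of the tree dual to $q^{-1}(\bd K_m)$. This contradicts Proposition 2.3(1). So $U=U'$. Since $\bd K_m$ is incompressible $U$ is contractible, and so the restriction of $\tilde f$ to $\widetilde F$ is equivariantly homotopic in $U$ to the inclusion.

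Thus the restriction of $f$ to $\bd K_n$ is homotopic in $D-\{z\}$ to the inclusion. Since $H_3(D)=0$, the boundary map $H_3(D,D-\{z\})\to H_2(D-\{z\})$ is injective. Therefore $f$ and the inclusion send the fundamental class of $(K_n,\bd K_n)$ to the same element of $H_3(D,D-\{z\})$. This element is non-zero, and so $z\in f(K_n)$.
\end{proof}

\begin{proof}[Proof of Theorem 4.1]
Lift the metric of Lemma 4.2 to $p^{-1}(D)$ and restrict it to $W$. Then $\bd W$ is the universal covering space of the totally geodesic surface $\Sigma$. Lifting a collar on $\Sigma$ gives (1). The manifold $W$ contains homeomorphic lifts of the components of $K_2-\inte K_1$, which are $\pi_1$-injective in $D$. This gives (2).

Suppose all the patterns are the same. Since $\bd W$ is simply connected, $\pi_1(W)$ injects into $\pi_1(p^{-1}(D))$ and hence into $\pi_1(D)$. The lower bound in (3) thus follows from Lemmas 4.3 and 2.6. The loops of Lemma 4.3 lift to essential loops in $p^{-1}(D)$. If a point of $W$ has distance more than $L$ from $\bd W$, then such a loop based at it stays in $W$. Finally, $\pi_1(\Sigma)$ acts isometrically on $W$ and cocompactly on $\bd W$. So by (2) there is an $L'$ such that every point of $\bd W$ lies on an essential loop in $W$ of length at most $L'$. Any $\ell>\max(\varepsilon,L'+2L)$ now satisfies (3).
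\end{proof}

\section{Hyperbolic Plane Sums}

A \textbf{packing} is an infinite, locally finite family $\A=\{A_1,A_2,\ldots\}$ of disjoint halfspaces in $\HH^3$. Its \textbf{core} is the convex set $P(\A)=\HH^3-\bigcup\inte A_i$. In this section we replace the halfspaces of a packing by copies of $W$ and obtain our main result.

\begin{theorem}
There are a Cantor set $C\subseteq S^3$ and constants $0<a<b$ such that $M=S^3-C$ has the following properties.
\begin{enumerate}
\item[(a)] For every packing $\A$ there is a hyperbolic metric on $M$ with injectivity radius at least $a$ in which $P(\A)$ is isometrically embedded. In particular $M$ has a hyperbolic metric which contains a halfspace, and whose Kleinian group therefore has non-empty domain of discontinuity.
\item[(b)] $M$ has $2^{\aleph_0}$ hyperbolic metrics with injectivity radius everywhere between $a$ and $b$, no two of which are isometric or even bi-Lipschitz homeomorphic.
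\item[(c)] There is a continuous injection from a countably infinite product of copies of $\PSLR$ into the space of conjugacy classes of representations $\pi_1(M)\to\PSLC$ whose image consists of holonomies of hyperbolic metrics on $M$ with injectivity radius between $a$ and $b$.
\end{enumerate}
\end{theorem}

Let $W$ be associated to any sequence of patterns, with the metric of Theorem 4.1. A \textbf{gluing} for $\A$ is a sequence $\varphi=(\varphi_i)$ of isometries $\varphi_i:\bd W\to\bd A_i$, each of which extends to an orientation preserving homeomorphism $\R^2\times[0,\infty)\to A_i$. The subgroup of $\PSLC$ preserving $A_i$ is a copy of $\PSLR$, and it acts simply transitively on the possible choices of $\varphi_i$. Let $M(\A,\varphi)$ be obtained from $P(\A)$ by attaching a copy $W_i$ of $W$ along each $\varphi_i$. In the terminology of \cite{My2} this is a plane sum along a tree with one vertex of infinite valence. Since $P(\A)$ and the summing planes are simply connected, its fundamental group is the free product of the groups $\pi_1(W_i)$.

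We first determine its topology. The independence of infinite end sums from the order of their summands is treated in general in \cite{CKS}. We give a direct proof of the case we need.

\begin{proposition}
$M(\A,\varphi)$ is homeomorphic to the complement of a Cantor set in $S^3$. For any other packing $\A'$ and gluing $\varphi'$ there is a homeomorphism $M(\A,\varphi)\to M(\A',\varphi')$ which is the identity on each $W_i$.
\end{proposition}

\begin{proof}
The extensions of the $\varphi_i$ identify $M(\A,\varphi)$ with the complement in $\HH^3$ of an infinite, locally finite union of disjoint Cantor sets. Regard $S^3$ as the one point compactification of $\HH^3$. Adding the point at infinity to this union gives a compact set without isolated points. It is zero dimensional, being a countable union of zero dimensional closed sets. So it is a Cantor set.

For the second statement we may assume, after moving $\A'$ by an isometry, that some point $o$ lies in the interiors of both cores. Use polar coordinates to identify $\HH^3-\{o\}$ with $S^2\times(0,\infty)$. Let $\Delta_i\subseteq S^2$ be a small round disk centered at the direction of the perpendicular from $o$ to $A_i$. For large $t_i$ the set $B_i=\Delta_i\times[t_i,\infty)$ lies in $\inte A_i$. In particular the $\Delta_i$ are disjoint. Define $\Delta_i'$ and $B_i'$ in the same way for $\A'$. We may use the same numbers $t_i$ for both packings, with $t_1\geq2$ and $t_{i+1}\geq t_i+1$.

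The set $A_i-\inte B_i$ is obtained by revolving about the perpendicular a planar region bounded by a segment of this axis and two disjoint proper rays. It is therefore homeomorphic to $\R^2\times[0,1]$. So $\HH^3-\bigcup\inte B_i$ is obtained from $P(\A)$ by attaching a collar to its boundary, and the two are homeomorphic. The same holds for $\A'$.

We now define a path $h_t$, $t\geq0$, of homeomorphisms of $S^2$ which starts at the identity and is stationary outside the intervals $[t_i-1,t_i]$. Suppose $h_{t_i-1}$ carries $\Delta_j$ onto $\Delta_j'$ for all $j<i$. Then $h_{t_i-1}(\Delta_i)$ and $\Delta_i'$ are disks in the connected surface $S^2-\bigcup_{j<i}\Delta_j'$. During $[t_i-1,t_i]$ move the first onto the second by an isotopy with compact support in this surface. The map $(v,t)\mapsto(h_t(v),t)$ is then a homeomorphism of $\HH^3$ which carries each $B_i$ onto $B_i'$.

We thus have an orientation preserving homeomorphism $P(\A)\to P(\A')$ carrying each $\bd A_i$ to $\bd A_i'$. Every orientation preserving homeomorphism of a plane is isotopic to the identity. So we can change this map in a collar on the boundary to make it agree with $\varphi_i'\varphi_i^{-1}$ on $\bd A_i$. It then extends by the identity over each $W_i$.
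\end{proof}

\begin{proposition}
The metrics on $P(\A)$ and the $W_i$ define a hyperbolic metric on $M(\A,\varphi)$. If $\A$ and the $\varphi_i$ for $i\geq2$ are fixed, then each isometry class contains $M(\A,\varphi)$ for only countably many $\varphi_1$. Hence varying $\varphi_1$ produces $2^{\aleph_0}$ isometry classes.
\end{proposition}

\begin{proof}
The pieces are glued by isometries of totally geodesic boundary components, and so the result has curvature $-1$. By Theorem 4.1(1) the closed $w$-neighborhood of $P(\A)$ in $M(\A,\varphi)$ is isometric to its closed $w$-neighborhood in $\HH^3$. A point within distance $w/2$ of $P(\A)$ is therefore the center of an embedded closed hyperbolic ball of radius $w/2$. The closed ball of radius $w/2$ about any other point lies in some $W_i$ and is compact. So the metric is complete.

Write $M(\A,\varphi)=W_1\cup M'$, where $M'$ is the union of $P(\A)$ and the $W_i$ with $i\geq2$. The hyperbolic manifolds $W_1$ and $M'$ do not depend on $\varphi_1$. Fix a hyperbolic manifold $N=\HH^3/\Gamma$. An isometry $M(\A,\varphi)\to N$ restricts to isometric embeddings $j:W_1\to N$ and $j':M'\to N$, and $\varphi_1$ is the restriction of $(j')^{-1}j$ to $\bd W_1$. It thus suffices to show that there are only countably many possibilities for $j$ and for $j'$.

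Identify the universal covering space of $W_1$ with a convex subset of $\HH^3$, and let $\Gamma_1$ be its group of covering translations. A lift of $j$ is the restriction of an isometry $g$ of $\HH^3$ such that $g\Gamma_1g^{-1}\subseteq\Gamma$. By Theorem 4.1(2) there are non-commuting elements $\gamma,\delta\in\Gamma_1$. Their common centralizer in the full isometry group of $\HH^3$ has order at most two. So $g$ is determined, up to two choices, by the pair $(g\gamma g^{-1},g\delta g^{-1})$, which lies in the countable set $\Gamma\times\Gamma$. The same argument applies to $j'$.
\end{proof}

\begin{proof}[Proof of Theorem 5.1]
Take all the patterns to be the same. By Proposition 5.2 all the manifolds $M(\A,\varphi)$ are homeomorphic to a single Cantor set complement $M$. Let $w$, $\varepsilon$, and $\ell$ be as in Theorem 4.1, and put $a=\frac12\min(w,\varepsilon)$.

(a) A loop of length less than $2a$ in $M(\A,\varphi)$ lies either in an embedded ball of radius $w/2$ or in some $W_i$. In both cases it is null-homotopic. So the injectivity radius is at least $a$. To embed a halfspace, use a packing obtained by deleting one member from another packing. The lifts of an embedded halfspace to the universal covering space are disjoint halfspaces which are permuted freely, and so their open disks at infinity lie in the domain of discontinuity.

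(b) The universal covering space of a truly excellent manifold, with its hyperbolic metric, is the core of a packing $\A$. Every point of this core lies within some fixed distance $d$ of its boundary. Since each $W_i$ is $\pi_1$-injective, Theorem 4.1(3) shows that for every gluing $\varphi$ the injectivity radius of $M(\A,\varphi)$ is at most $b=d+\ell/2$. By Proposition 5.3 these manifolds fall into $2^{\aleph_0}$ isometry classes. By Proposition 2.5 two of them which are bi-Lipschitz homeomorphic are isometric.

(c) Keep the packing of (b) and fix a gluing $\varphi$. Normalize developing maps to be the identity on a lift of $P(\A)$. Let $\sigma_i$ be the restriction of the holonomy of $M(\A,\varphi)$ to the free factor $\pi_1(W_i)$. For $i\geq2$ choose $g_i$ in the copy of $\PSLR$ preserving $A_i$, and put $g_1=1$. The homeomorphisms of Proposition 5.2 respect the free factors, and the holonomy for the gluing $(g_i\varphi_i)$ is $g_i\sigma_ig_i^{-1}$ on the $i$-th factor. It depends continuously on $(g_i)$. The image of each $\sigma_i$ has trivial centralizer. So a conjugacy between two of these representations is trivial, as one sees from the first factor, and then the corresponding $g_i$ are equal for all $i$.
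\end{proof}

\section{Finite Covering Spaces}

In this section we let the pattern vary with the level in order to destroy all finite quotients of the fundamental group. The new patterns are obtained by twisting a trivial tripod system along an unknotted curve. To choose the curve we use Kawauchi's theory of almost identical imitations.

\begin{proposition}
Let $Q$ be a compact, connected 3-manifold. Let $J$ be a non-empty, compact, properly embedded 1-manifold which meets each 2-sphere in $\bd Q$ in at least three points. Then there are a properly embedded 1-manifold $J^*$ in $Q$ and a bijection $c\mapsto c^*$ from the components of $J$ to those of $J^*$ with the following properties.
\begin{enumerate}
\item For each $c$ the pairs $(Q,J^*-c^*)$ and $(Q,J-c)$ are homeomorphic.
\item The double of the exterior of $J^*$ along its non-torus boundary components has interior admitting a hyperbolic metric of finite volume.
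\end{enumerate}
\end{proposition}

\begin{proof}
This is contained in Theorem 1.1 of \cite{Kw}.
\end{proof}

A \textbf{meridian} of a handlebody is a loop in its boundary which is null-homotopic in the handlebody.

\begin{lemma}
For each $n\geq1$ there is a pattern, with piece $X$, such that every homomorphism from $\pi_1(X)$ to a group of order at most $n$ kills all the meridians of $H$.
\end{lemma}

\begin{proof}
The proof of Proposition 3.1 works with any choice of tripod systems having truly excellent exteriors. Since the doors split $H_k$ into 3-balls, their boundaries normally generate the kernel of $\pi_1(\bd H_k)\to\pi_1(H_k)$. It therefore suffices to find in each model $B$ a tripod system with truly excellent exterior $Z$ such that every homomorphism from $\pi_1(Z)$ to a group of order at most $n$ kills the boundaries of the doors.

Start with a tripod system $T$ in which each tripod lies in a thin collar on its door. The boundaries of the doors then bound disks in $B-T$. Remove small open balls about the trivalent vertices of $T$ to obtain $Q$. Let $J$ be the union of the arcs $T\cap Q$ and a small unknotted circle $O$ missing them. Apply Proposition 6.1. By (1) with $c=O$ we may assume that $J^*=(T\cap Q)\cup O^*$. By (1) with $c$ an arc, $O^*$ is a circle which bounds a disk in $Q$, and hence in $B$.

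Let $\mu$ and $\lambda$ be a meridian and a preferred longitude of $O^*$ in $B$. Let $Z_r$ be obtained from the exterior of $T\cup O^*$ by Dehn filling along $\mu\lambda^r$. Since $O^*$ is unknotted, the same surgery on $B$ yields $B$ again, by a homeomorphism fixed on $\bd B$. So $Z_r$ is the exterior of a tripod system in $B$. By (2) and Thurston's hyperbolic Dehn surgery theorem \cite{Th0} the double of $Z_r$ is hyperbolic for all large $r$, and so $Z_r$ is then truly excellent. Choose such an $r$ which is divisible by $n!$.

The boundary of a door is null-homotopic in $B-T$. In the exterior of $T\cup O^*$ it is therefore a product of conjugates of $\mu^{\pm1}$. In $\pi_1(Z_r)$ we have $\mu=\lambda^{-r}$, and every homomorphism to a group of order at most $n$ kills this element. So we may take $Z=Z_r$.
\end{proof}

\begin{theorem}
There is a Cantor set in $S^3$ whose complement $M$ has $2^{\aleph_0}$ pairwise non-isometric hyperbolic metrics and has no connected finite sheeted covering space other than itself. In particular $\pi_1(M)$ is a non-trivial torsion free Kleinian group with no non-trivial finite quotient.
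\end{theorem}

\begin{proof}
Construct $W$ by using as the $n$-th pattern the one given by Lemma 6.2 for the integer $n$. Let $M=M(\A,\varphi)$ for any packing and gluing. By Propositions 5.2 and 5.3 it is a Cantor set complement with $2^{\aleph_0}$ non-isometric hyperbolic metrics.

Regard $M$ topologically as a subset of $\HH^3$, as in the proof of Proposition 5.2. The lifts of the components of $V_n$ to the various copies of $\R^2\times[0,\infty)$ form a locally finite family of disjoint handlebodies in $\HH^3$. Let $M_n$ be the complement of their interiors. Then $M$ is the increasing union of the connected manifolds $M_n$. Since $\HH^3$ is simply connected, $\pi_1(M_n)$ is normally generated by the meridians of these handlebodies.

Let $\psi$ be a homomorphism from $\pi_1(M)$ to a finite group, and let $n$ be at least the order of that group. Each of the handlebodies complementary to $M_n$ meets $M_{n+1}$ in a copy of the piece of the $n$-th pattern. By Lemma 6.2, $\psi$ kills its meridians. So $\psi$ is trivial on the image of $\pi_1(M_n)$. Since this holds for all large $n$, $\psi$ is trivial. Applying this to the action of $\pi_1(M)$ on the sheets of a finite covering space completes the proof.
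\end{proof}

\end{document}
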